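\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\MFL}{\mathrm{MFL}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\w}{\mathrm{w}}

\begin{document}

\title[Exponents for the area trapping polymer]{Trading area for weight: a short proof of the exponents of the area trapping polymer}
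\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area trapping polymer is the heaviest increasing path through Poisson points in $[0,n]^2$ among those that enclose area at least $(\frac12+\alpha)n^2$. Basu, Ganguly and Hammond showed that the facet lengths of its concave majorant have exponent $3/4$, and that its distance from the majorant has exponent $1/2$. We give a short proof of their results, using only the tail bounds and the mean of a single unconstrained passage time. The main step is deterministic: a long facet supplies area at little cost in weight, and a shortcut elsewhere converts that area into more weight than was lost. The proof also yields more. The upper bounds, known before for interior facets and a random set of values of $\alpha$, hold for all facets and all $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

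A random interface that is made to enclose a large area looks smooth and curved from afar, and rough from nearby. The passage from one regime to the other can be read from its convex hull, through the lengths of the hull's facets and the distance from the interface to the hull. For locally Brownian interfaces of diameter $n$, the two quantities have exponents $2/3$ and $1/3$. This was shown for droplets in random cluster models by Alexander \cite{Alexander} and Hammond \cite{AH1,AH2}, and for a conditioned random walk by D'Alimonte and Panis \cite{DP}.

Basu, Ganguly and Hammond \cite{BGH} posed the same question for an interface that locally resembles a last passage geodesic, and found the exponents $3/4$ and $1/2$. These values come from a comparison of two effects. On a stretch of length $\ell$, a geodesic wanders by $\ell^{2/3}$, while curvature displaces the interface by $\ell^2/n$. The two agree at $\ell=n^{3/4}$, where both equal $n^{1/2}$. The proof in \cite{BGH}, which is the only one we know, draws on uniform estimates in parallelograms from \cite{BSS}, on paths confined to one side of a line, on martingale concentration, and on an existence and regularity theory for a variational problem. Its upper bounds come from an iteration over the area parameter, and for that reason they are obtained only for some values of this parameter.

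Here we prove the exponents without these tools. We keep two ideas of \cite{BGH}: area can be gained cheaply above a long facet, and a path that hugs its hull must cross a thin strip, which is costly. The iteration is replaced by one exchange. We show that \emph{any} curve enclosing a large area can give up a prescribed area $D\gg n^{5/4}$ and gain weight of order $D/n$ (Lemma~\ref{l:shortcut}). A facet of length $\ell$ supplies area $\ell^{5/3}$ at a cost of about $\ell^{1/3}$. Optimality then forces $\ell^{5/3}/n\lesssim \ell^{1/3}$, that is, $\ell\lesssim n^{3/4}$. A shortcut of this kind appears in \cite[Section 6.2]{BGH}, in a heuristic discussion that assumes the facets to be short already. The new point is that no such assumption is needed.

There are two further savings. The variational problem is handled by a calibration, which here amounts to the inequality of arithmetic and geometric means. And we measure a curve by quantities that are invariant under $(x,y)\mapsto(\lambda x,y/\lambda)$, so that most estimates need no hypothesis on slopes. The only result that we quote is Theorem~\ref{t:input}, due to Baik, Deift and Johansson \cite{BDJ}.

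\subsection{Model definitions}
Let $\Pi$ be a Poisson process of intensity one in $\R^2$, and write $u\preceq v$ if $v-u$ has nonnegative coordinates. A \emph{curve} from $u$ to $v$ is a polygonal line along which both coordinates are nondecreasing. It is a \emph{path} if its vertices, apart from $u$ and $v$, belong to $\Pi$. The \emph{weight} $|\sigma|$ of a curve $\sigma$ is the number of points of $\Pi\setminus\{u\}$ on it, and its \emph{area} is $A(\sigma)=\int_\sigma y\,dx$. Both are additive under concatenation. The largest weight of a curve from $u$ to $v$ is denoted by $L(u,v)$. It is attained by a path, and any such path is called a \emph{geodesic}.

For an integer $n\ge1$ and $\alpha\in(0,\frac12)$, put
\[
L_\alpha(n)=\max\big\{|\gamma|:\ \gamma \text{ is a path from $(0,0)$ to $(n,n)$ with } A(\gamma)\ge(\tfrac12+\alpha)n^2\big\},
\]
with $\max\emptyset=0$. A path attaining the maximum is an \emph{$\alpha$-constrained geodesic}. Our results apply to all of them, and so to the one of least area, which is singled out in \cite{BGH}. Almost surely every path from $(0,0)$ to $(n,n)$ is the graph of a continuous function on $[0,n]$, and we identify the path with this function.

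\begin{definition}
Let $\Gamma$ be a constrained geodesic. Its \emph{facets} are the maximal line segments in the graph of its least concave majorant. The \emph{maximum facet length} $\MFL(\Gamma)$ is the largest Euclidean length of a facet. The \emph{maximum local roughness} $\MLR(\Gamma)$ is the largest Euclidean distance from a point of $\Gamma$ to the union of the facets.
\end{definition}

\subsection{Scaling exponents}
\begin{theorem}\label{t:main}
Let $0<\alpha_1\le\alpha_2<\frac12$ and $\e>0$. There is $c>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-n^c}$. For every $\alpha\in[\alpha_1,\alpha_2]$ an $\alpha$-constrained geodesic exists, and every such geodesic $\Gamma$ satisfies
\[
n^{3/4-\e}\le \MFL(\Gamma)\le n^{3/4+\e}
\qquad\text{and}\qquad
n^{1/2-\e}\le \MLR(\Gamma)\le n^{1/2+\e}.
\]
\end{theorem}

The lower bounds, for a fixed $\alpha$, are Theorems 1.3 and 1.4 of \cite{BGH}. The upper bounds contain Theorems 1.7 and 1.8 there. The first of those theorems bounds the lengths of the facets away from the two corners for at least one random $\alpha\in[\alpha_1,\alpha_2]$, and the second bounds the roughness along these facets for all such $\alpha$. Theorem~\ref{t:main} removes both restrictions, which answers the first question in \cite[Section 1.4]{BGH}.

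\subsection{Law of large numbers}
For $\beta>0$, the integral over $[0,1]$ of $(1+\beta)x/(1+\beta x)$ increases continuously from $\frac12$ to $1$ as $\beta$ runs from $0$ to $\infty$. Let $c_\alpha$ be the value of $\beta$ at which it equals $\frac12+\alpha$, and put
\[
\psi_\alpha(x)=\frac{(1+c_\alpha)x}{1+c_\alpha x},\qquad
\w_\alpha=\int_0^1\sqrt{\psi_\alpha'(x)}\,dx=\sqrt{1+c_\alpha}\,\frac{\log(1+c_\alpha)}{c_\alpha}.
\]
Along the way we recover the two remaining main results of \cite{BGH}, Theorems 1.9 and 1.10.

\begin{theorem}\label{t:lln}
Let $\alpha\in(0,\frac12)$. Then $\E L_\alpha(n)=2\w_\alpha n+o(n)$. Moreover, for each $\Delta>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$ every $\alpha$-constrained geodesic $\Gamma$ satisfies
\[
\sup_{0\le x\le n}|\Gamma(x)-n\psi_\alpha(x/n)|\le\Delta n .
\]
\end{theorem}

\subsection{Organization of the article}
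Section~\ref{s:est} contains the estimates for the unconstrained model. Theorem~\ref{t:lln} is proved in Section~\ref{s:lln}. The lower and upper bounds of Theorem~\ref{t:main} are treated in Sections~\ref{s:lb} and~\ref{s:ub}. Two routine lemmas are proved in Section~\ref{s:post}.

Throughout, we fix $\alpha_1,\alpha_2$ and a number $\eta\in(0,\frac1{100}]$, and set
\[
K=n^\eta .
\]
The integer $n$ is assumed large in terms of these parameters. Unless stated otherwise, $C$ and $c$ are positive constants that depend at most on $\alpha_1,\alpha_2$ and may change from line to line.

\section{Probability estimates}\label{s:est}
We attach three numbers to a curve $\sigma$ from $u$ to $v$. With $v-u=(a,b)$, they are
\begin{itemize}
\item the \emph{size} $\ell(u,v)=\sqrt{ab}$, which we also call the size of the rectangle with corners $u,v$;
\item the \emph{excess} $\ex(\sigma)$, which is $A(\sigma)$ minus the area of the chord $uv$;
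\item the \emph{width} $W(\sigma)=\max\{|ay-bx|:\ u+(x,y)\in\sigma\}$.
\end{itemize}
The width has the dimension of an area. It equals $\|v-u\|$ times the largest Euclidean distance from a point of $\sigma$ to the line $uv$, and, if $a>0$, it equals $a$ times the largest vertical distance. Hence
\begin{equation}\label{e:basic}
|\ex(\sigma)|\le W(\sigma)\le\ell(u,v)^2 .
\end{equation}
Translations and the maps $(x,y)\mapsto(\lambda x,y/\lambda)$ preserve these three numbers and the law of $\Pi$. In particular, $L(u,v)$ has the law of $T_\ell:=L((0,0),(\ell,\ell))$, where $\ell=\ell(u,v)$.

\subsection{Moderate deviations}
\begin{theorem}[\cite{BDJ}]\label{t:input}
There are absolute constants $C,c,\mu>0$ such that, for $\ell\ge1$ and $x\ge0$,
\begin{equation}\label{e:tail}
\P(|T_\ell-2\ell|\ge x)\le C\exp\big(-c\min\{x^{3/2}\ell^{-1/2},\,x\}\big),
\end{equation}
and such that $\E T_\ell=2\ell-(\mu+o(1))\ell^{1/3}$ as $\ell\to\infty$.
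\end{theorem}

The tail bounds come from \cite[Lemma 7.1]{BDJ}, and $-\mu$ is the mean of the GUE Tracy--Widom law. Both statements are collected in \cite[Lemmas 2.1 and 2.2]{DJP}. For $x\ge\ell$ the upper tail is elementary, since $\P(T_\ell\ge m)\le\ell^{2m}/(m!)^2$. We mostly use the consequence
\begin{equation}\label{e:exp}
\P\big(|T_\ell-2\ell|\ge s\ell^{1/3}\big)\le Ce^{-cs}\qquad(\ell\ge1,\ s\ge0).
\end{equation}

For an integer $k\ge1$, define the events
\begin{align*}
\cg&=\big\{|L(u,v)-2\ell(u,v)|\le K\max\{\ell(u,v),1\}^{1/3}\ \text{ for all $u\preceq v$ in $[0,n]^2$}\big\},\\
\ch_k&=\big\{|L(u,v)-2\ell(u,v)|\le n/k^2\ \text{ for all $u\preceq v$ in $[0,n]^2$}\big\}.
\end{align*}
A union bound, carried out in Section~\ref{s:post}, gives the next lemma.

\begin{lemma}\label{l:uniform}
We have $\P(\cg^c)\le e^{-cK}$. For each fixed $k$ there is $c(k)>0$ such that $\P(\ch_k^c)\le e^{-c(k)n}$ for all large $n$.
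\end{lemma}

Statements made on these events concern curves in $[0,n]^2$.

\subsection{Wide curves}
The following is the usual curvature argument for transversal fluctuations \cite{NP,J}, written in terms of size and width.

\begin{lemma}\label{l:wide}
On $\cg$, if $R\ge1$ and $\sigma$ is a curve from $u$ to $v$ of size at most $R$, then
\[
|\sigma|\le L(u,v)-\frac{W(\sigma)^2}{2R^3}+3KR^{1/3}.
\]
In particular, if $\sigma$ is a geodesic then $W(\sigma)\le3\sqrt K R^{5/3}$.
\end{lemma}

\begin{proof}
We may assume that $\ell=\ell(u,v)>0$. Let the width be attained at $z=u+(sa,tb)$, where $s,t\in[0,1]$. Then $W(\sigma)=\ell^2|s-t|$, and
\[
2\ell-2\ell(u,z)-2\ell(z,v)=\ell\big[(\sqrt s-\sqrt t)^2+(\sqrt{1-s}-\sqrt{1-t})^2\big]\ge\frac{\ell(s-t)^2}{2}=\frac{W(\sigma)^2}{2\ell^3}.
\]
Now use $|\sigma|\le L(u,z)+L(z,v)$, and apply $\cg$ to the pairs $(u,z)$, $(z,v)$ and $(u,v)$.
\end{proof}

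\subsection{Gaining area}
Our competitors will be built as curves. The next lemma, also proved in Section~\ref{s:post}, turns them into paths.

\begin{lemma}\label{l:round}
Let $\rho>0$, and suppose that every rectangle of size $\rho$ in $[0,n]^2$ contains a point of $\Pi$. Then for every curve $\sigma$ from $u$ to $v$ in $[0,n]^2$ there is a path $\gamma$ from $u$ to $v$ with
\[
|\gamma|\ge|\sigma|\qquad\text{and}\qquad A(\gamma)\ge A(\sigma)-\rho\,\ell(u,v).
\]
The hypothesis holds with $\rho=K^2$ on $\cg$, and with $\rho=n/k^2$ on $\ch_k$.
\end{lemma}

We now give a version of the ``landgrab'' of \cite[Section 6]{BGH}. Since only its area matters, the new path need not stay above the chord, and ordinary geodesics suffice to build it.

\begin{lemma}\label{l:arch}
On $\cg$, if $\ell=\ell(u,v)\ge K^3$, then there is a path $\gamma$ from $u$ to $v$ with
\[
\ex(\gamma)\ge\ell^{5/3}\qquad\text{and}\qquad|\gamma|\ge L(u,v)-400K\ell^{1/3}.
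\]
\end{lemma}

We call such a path an \emph{arch}.

\begin{proof}
Let $s=7\sqrt K\ell^{-1/3}<\frac12$ and $z=u+((\frac12-s)a,(\frac12+s)b)$. Let $\sigma$ follow a geodesic from $u$ to $z$ and then a geodesic from $z$ to $v$. The triangle $uzv$ has area $s\ell^2=7\sqrt K\ell^{5/3}$. By Lemma~\ref{l:wide} and \eqref{e:basic}, each geodesic has excess at least $-3\sqrt K\ell^{5/3}$. Thus $\ex(\sigma)\ge\sqrt K\ell^{5/3}\ge2\ell^{5/3}$. Each geodesic has size $\ell\sqrt{1/4-s^2}\ge\ell(\frac12-2s^2)$, so
\[
|\sigma|\ge2\ell-8s^2\ell-2K\ell^{1/3}\ge L(u,v)-395K\ell^{1/3}.
\]
Lemma~\ref{l:round} converts $\sigma$ into a path at a cost in area of at most $K^2\ell\le\ell^{5/3}$.
\end{proof}

\subsection{Curves in a thin strip}
The last estimate is needed only for the lower bounds. Results of this type are known; see \cite{DJP} and \cite[Theorem 2.10]{BGH}. As in those papers and in \cite{CD}, we cut the strip into independent blocks. To deal with the free endpoints in a block we step back to two fixed points outside it, a device from \cite{BSS}, and then average over the added pieces.

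\begin{lemma}\label{l:thin}
There are absolute constants $B\ge1$ and $c>0$ such that, if $h\ge4$ and $u\preceq v$ are fixed points with $\ell=\ell(u,v)\ge Bh^{3/2}$, then
\[
\P\Big(\text{some curve $\sigma$ from $u$ to $v$ has $W(\sigma)\le h\ell$ and }|\sigma|\ge2\ell-\frac{\ell}{2Bh}\Big)\le\exp\big(-c\ell h^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
By invariance, take $u=(0,0)$ and $v=(\ell,\ell)$. The width condition then says that $|y-x|\le h$ on $\sigma$. Put
\[
j=h^{3/2}\ge2h,\qquad N=\lfloor\ell/(Bj)\rfloor\ge\ell/(2Bj),\qquad m=\ell/N\in[Bj,2Bj].
\]
For $p\preceq q$ let $\bar L(p,q)=L(p,q)-\|q-p\|_1$. Let $I_i$ be the segment $\{x=im,\ |y-x|\le h\}$.

Consider the first block, and let $p_*=(-j,-j)$ and $q_*=(m+j,m+j)$. For all $p\in I_0$ and $q\in I_1$,
\begin{equation}\label{e:step}
\bar L(p,q)\le\bar L(p_*,q_*)-\bar L(p_*,p)-\bar L(q,q_*).
\end{equation}
We have $p-p_*=(j,j+y)$ with $|y|\le h$. So $\|p-p_*\|_1-2\ell(p_*,p)=(\sqrt{j+y}-\sqrt j)^2\le h^2/j=\sqrt h$. Since also $j^{1/3}=\sqrt h$, \eqref{e:exp} gives $\E\bar L(p_*,p)\ge-C_1\sqrt h$ with $C_1$ absolute. The same bound holds for $\E\bar L(q,q_*)$.

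Now fix the configuration $\Pi_1$ of $\Pi$ in the slab $0<x<m$, and integrate \eqref{e:step} over the configuration outside the slab. The left side depends only on $\Pi_1$, and the last two terms do not depend on it. We obtain
\[
\sup_{p\in I_0,\,q\in I_1}\bar L(p,q)\le\sqrt h\,Y_1,\qquad\text{where}\quad Y_1=h^{-1/2}\,\E\big[\bar L(p_*,q_*)\mid\Pi_1\big]+2C_1 .
\]
Here $\bar L(p_*,q_*)$ has the law of $T_{m+2j}-2(m+2j)$. By Theorem~\ref{t:input}, we can choose $B$ so large that $\E Y_1\le-\frac\mu2B^{1/3}+2C_1\le-2$. By \eqref{e:exp} and Jensen's inequality, $\E e^{c|Y_1|}\le C$ with absolute constants. Hence $\E e^{\theta Y_1}\le1-2\theta+C\theta^2\le e^{-3\theta/2}$ for a small absolute $\theta>0$.

Define $Y_i$ in the same way for the block between $I_{i-1}$ and $I_i$. These variables depend on disjoint slabs, so they are independent and identically distributed. Cutting at the segments $I_i$ shows that every curve in the strip satisfies $|\sigma|-2\ell\le\sqrt h\,(Y_1+\dots+Y_N)$. Finally, $\P(Y_1+\dots+Y_N\ge-N)\le e^{-\theta N/2}$ by Markov's inequality, and $N\sqrt h\ge\ell/(2Bh)$.
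\end{proof}

\section{Law of large numbers}\label{s:lln}
In \cite{BGH} the curve $\psi_\alpha$ is found as the solution of a variational problem in the style of Deuschel and Zeitouni \cite{DZ}. Once the curve is known, its optimality can be verified directly by calibration, and the verification comes with a rate.

\begin{proposition}\label{p:shape}
There are constants $C$ and $k_0$ such that the following holds on $\ch_k$, for any $k\ge k_0$ and $\alpha\in[\alpha_1,\alpha_2]$. An $\alpha$-constrained geodesic exists, and $|L_\alpha(n)-2\w_\alpha n|\le Cn/k$. If $\Gamma$ is any such geodesic and $g(x)=\Gamma(nx)/n$, then
\begin{equation}\label{e:shape}
\big|\big(g(x')-g(x)\big)-\big(\psi_\alpha(x')-\psi_\alpha(x)\big)\big|\le C\sqrt{\frac{x'-x}{k}}+\frac Ck\qquad(0\le x\le x'\le1).
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi=\psi_\alpha$, $\w=\w_\alpha$ and $x_i=i/k$, and let $p(x)=(1+c_\alpha x)/\sqrt{1+c_\alpha}$. Then
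\[
\psi'=p^{-2},\qquad\int_0^1p\,d\psi=\int_0^1\frac{dx}p=\w,\qquad c\le p\le C .
\]

\emph{Step 1: a competitor.} Let $z_i=n(x_{i-1},\psi(x_i))$ for $1\le i\le k$. Go vertically from $(0,0)$ to $z_1$, follow geodesics through $z_2,\dots,z_k$, and go horizontally to $(n,n)$. The area of this curve is at least $n^2$ times the upper Riemann sum of $\psi$. As $\psi'\ge c$, it is therefore at least $(\frac12+\alpha+c/k)n^2$. Lemma~\ref{l:round} costs area at most $n^2/k^2$, so for $k\ge k_0$ it produces a path that meets the constraint. By $\ch_k$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:low}
\frac{L_\alpha(n)}n\ge2\sum_{i=1}^{k-1}\sqrt{\frac{\psi(x_{i+1})-\psi(x_i)}k}-\frac1k\ge2\int_{1/k}^1\sqrt{\psi'}\,dx-\frac1k\ge2\w-\frac Ck .
\end{equation}

\emph{Step 2: calibration.} Since $p'$ is a positive constant and $\int_0^1g\ge\int_0^1\psi$, integration by parts gives
\[
\int_0^1p\,dg=p(1)-p'\int_0^1g\,dx\le p(1)-p'\int_0^1\psi\,dx=\int_0^1p\,d\psi=\w .
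\]
For $1\le i\le k$ put $b_i=g(x_i)-g(x_{i-1})$, $p_i=p(x_i)$ and $d_i=\sqrt{p_ib_i}-1/\sqrt{kp_i}$. Cut $\Gamma$ at the abscissas $nx_i$ and apply $\ch_k$ to the $k$ pieces. This gives
\begin{equation}\label{e:up}
\frac{L_\alpha(n)}n\le2\sum_i\sqrt{\frac{b_i}k}+\frac1k=\sum_ip_ib_i+\sum_i\frac1{kp_i}-\sum_id_i^2+\frac1k\le2\w-\sum_id_i^2+\frac Ck,
\end{equation}
because the first two sums are within $C/k$ of $\int p\,dg$ and $\int dx/p$. Together, \eqref{e:low} and \eqref{e:up} give the estimate for $L_\alpha(n)$ and show that $\sum_id_i^2\le C/k$.

\emph{Step 3: stability.} Squaring $\sqrt{p_ib_i}=d_i+1/\sqrt{kp_i}$ yields
\[
\big|b_i-\psi'(x_i)/k\big|\le C\big(d_i^2+|d_i|/\sqrt k\big).
\]
If $x$ and $x'$ are multiples of $1/k$, sum this over the $k(x'-x)$ indices with $x<x_i\le x'$, and apply Cauchy--Schwarz to obtain \eqref{e:shape}. The general case follows because $g$ is monotone and $\psi$ is Lipschitz.
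\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lln}]
Take $\alpha_1=\alpha_2=\alpha$, and apply Proposition~\ref{p:shape} and Lemma~\ref{l:uniform} with $k$ large and fixed. The case $x=0$ of \eqref{e:shape} gives the second assertion. We also get that $L_\alpha(n)/n\to2\w_\alpha$ in probability. The means converge because $0\le L_\alpha(n)\le T_n$, and $T_n/n$ is bounded in $L^2$ by \eqref{e:exp}.
\end{proof}

The proof of Theorem~\ref{t:main} uses only the following consequence of the proposition.

\begin{corollary}\label{c:slope}
There is $M=M(\alpha_1,\alpha_2)\ge1$ such that the following holds on $\cg$. For every $\alpha\in[\alpha_1,\alpha_2]$ an $\alpha$-constrained geodesic exists, and each of its chords of length at least $Mn^{7/10}$ has slope in $[1/M,M]$.
\end{corollary}

\begin{proof}
Take $k=\lfloor n^{3/10}\rfloor$. Then $Kn^{1/3}\le n/k^2$, so $\cg\subset\ch_k$. Let a chord have increments $(na,nb)$. We have $1/\Lambda\le\psi_\alpha'\le\Lambda$ with $\Lambda=1+c_{\alpha_2}$, and the right side of \eqref{e:shape} is at most $a/(2\Lambda)+C/k$. Hence
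\[
a/(2\Lambda)-C/k\le b\le2\Lambda a+C/k .
\]
If $a+b\ge Mn^{-3/10}$ with $M$ large, this forces $b/a\in[1/(4\Lambda),3\Lambda]$.
\end{proof}

\section{Lower bounds for the scaling exponents}\label{s:lb}
In this section and the next, a constrained geodesic means an $\alpha$-constrained geodesic for some $\alpha\in[\alpha_1,\alpha_2]$. We first bound the roughness from below, by the strategy of \cite[Section 5]{BGH}. A path that stays close to a concave function is almost straight on some interval. There it crosses a thin strip, and an arch does better in both weight and area. We then bound the roughness by the size of the facets, which will give the lower bound on $\MFL$ with no further work.

\begin{proposition}\label{p:lower}
Outside an event of probability at most $e^{-cK}$, every constrained geodesic $\Gamma$ satisfies $\MLR(\Gamma)>K^{-2}n^{1/2}$.
\end{proposition}

\begin{proof}
Put $h=K^{-2}n^{1/2}$ and $r=\lceil K^{-1}n^{3/4}\rceil$, so that $r^2/n\le2h$. Suppose that $\cg$ occurs and that $\MLR(\Gamma)\le h$. Let $\phi$ be the least concave majorant of $\Gamma$. On $[n/4,n]$ we have $0\le\phi'(x)\le\phi(x)/x\le4$. Therefore $0\le\phi-\Gamma\le5h$ on $[n/2,n]$.

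The interval $[n/2,n]$ contains at least $n/(3r)$ non-overlapping intervals of length $r$ with integer endpoints. On one of them $\phi'$ decreases by at most $12r/n$, and so $\phi$ is within $12r^2/n\le24h$ of an affine function. Let $\sigma$ be the arc of $\Gamma$ over this interval, and let $\ell$ be its size. Then
\[
W(\sigma)\le Chr\qquad\text{and}\qquad r/\sqrt M\le\ell\le r\sqrt M,
\]
where the bounds on $\ell$ come from Corollary~\ref{c:slope}.

Replace $\sigma$ by an arch. The area increases by at least $\ell^{5/3}-Chr$, which exceeds $K^2n$ because $\ell^{5/3}\asymp K^{-5/3}n^{5/4}$ and $hr\asymp K^{-3}n^{5/4}$. So Lemma~\ref{l:round} turns the resulting curve into a path of area at least $A(\Gamma)$. By the optimality of $\Gamma$, the arch is no heavier than $\sigma$. Thus
\[
|\sigma|\ge2\ell-401K\ell^{1/3}.
\]

Extend $\sigma$ by vertical segments of length less than one to a curve $\sigma'$ with endpoints in $\Z^2\cap[0,n]^2$. Its size $\ell'$ lies in $[\ell,\ell+C]$, and $W(\sigma')\le h'\ell'$, where $h'=C_0h$ for a constant $C_0$. Since $K\ell^{1/3}\asymp K^{2/3}n^{1/4}$ while $\ell'/h'\asymp Kn^{1/4}$, we also have $|\sigma'|\ge2\ell'-\ell'/(2Bh')$. Hence the event in Lemma~\ref{l:thin}, with $h'$ in place of $h$, occurs for some pair of lattice points in $[0,n]^2$ of size at least $r/\sqrt M$. As $rh^{-3/2}\ge K^2$, this has probability at most $(n+1)^4e^{-cK^2}$. Lemma~\ref{l:uniform} completes the proof.
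\end{proof}

Let $\ell_*(\Gamma)$ denote the largest size $\ell(u,v)$ of a facet $uv$ of $\Gamma$. Note that $\ell_*(\Gamma)\le\MFL(\Gamma)$.

\begin{lemma}\label{l:rough}
On $\cg$, every constrained geodesic satisfies $\MLR(\Gamma)\le K\ell_*(\Gamma)^{2/3}$.
\end{lemma}

\begin{proof}
Let $uv$ be a facet of size $\ell$, and let $\sigma$ be the arc of $\Gamma$ from $u$ to $v$. We claim that $W(\sigma)\le K\ell^{5/3}$. For $\ell\le K^3$ this follows from \eqref{e:basic}. Otherwise, replace $\sigma$ by an arch. The result is a path, since $u$ and $v$ are vertices of $\Gamma$, and it has larger area, since $\ex(\sigma)\le0$. So $|\sigma|\ge L(u,v)-400K\ell^{1/3}$ by optimality. Lemma~\ref{l:wide} now gives $W(\sigma)^2\le806K\ell^{10/3}$, and the claim follows.

A point $z\in\sigma$ satisfies $u\preceq z\preceq v$, so its orthogonal projection on the line $uv$ lies in the facet. Its distance from the facet is thus at most $W(\sigma)/\|v-u\|\le K\ell^{2/3}$.
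\end{proof}

\section{Upper bounds for the scaling exponents}\label{s:ub}
This section is deterministic. We begin with the step that converts area into weight. A curve with large area must bend somewhere by at least the average amount, and a maximum principle locates such a place. The bend might be so sharp that cutting it off loses too much area. We avoid this by shrinking the arc to be cut until it has exactly the width we want.

\begin{lemma}\label{l:shortcut}
On $\cg$, let $\sigma$ be any curve from $(0,0)$ to $(n,n)$ with $A(\sigma)\ge(\frac12+\alpha_1)n^2$, and let $K^3n^{5/4}\le D\le n^{5/3}$. Then there is a path $\gamma$ from $(0,0)$ to $(n,n)$ with
\[
A(\gamma)\ge A(\sigma)-D\qquad\text{and}\qquad|\gamma|\ge|\sigma|+\frac{\alpha_1D}{9n}.
\]
\end{lemma}

\begin{proof}
Let $R=(nD/\alpha_1)^{1/3}$. Writing $D=\lambda n^{5/4}$ with $\lambda\ge K^3$, we find that, uniformly in $D$,
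\begin{equation}\label{e:orders}
R\le Cn^{8/9},\qquad KR^{1/3}\le C\lambda^{4/9}n^{1/4}=o(D/n),\qquad\sqrt KR^{5/3}\le C\lambda^{13/18}n^{5/4}=o(D).
\end{equation}

Parametrize $\sigma$ as $(t-f(t),\,t+f(t))$ for $0\le t\le n$. Then $f$ is continuous, $|f(t)|\le\min\{t,n-t\}$, and $2\int_0^nf=\ex(\sigma)\ge\alpha_1n^2$. In particular $\max f\ge\alpha_1n/2$. The arc of $\sigma$ over an interval $[t_1,t_2]$ has size at most $t_2-t_1$. Its width is $2(t_2-t_1)$ times the largest deviation of $f$ from its affine interpolant on $[t_1,t_2]$.

Let $t_0$ maximize $F(t)=f(t)-\alpha_1t(n-t)/n$. Then $f(t_0)\ge F(t_0)\ge\alpha_1n/4$, so $t_0$ is at distance at least $\alpha_1n/4>R$ from $0$ and from $n$. The inequalities $F(t_0)\ge F(t_0\pm R/2)$ give
\[
f(t_0)-\frac{f(t_0-R/2)+f(t_0+R/2)}2\ge\frac{\alpha_1R^2}{4n}.
\]
Therefore the arc over $[t_0-R/2,\,t_0+R/2]$ has width at least $\alpha_1R^3/(2n)=D/2$. The width depends continuously on the interval and vanishes when the interval is a point. So some arc of size at most $R$ has width exactly $D/2$.

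Replace this arc by a geodesic, and apply Lemma~\ref{l:round} to the resulting curve. By Lemma~\ref{l:wide}, \eqref{e:basic} and \eqref{e:orders}, the area decreases by at most
\[
D/2+3\sqrt KR^{5/3}+K^2n\le D,
\]
and the weight increases by at least
\[
\frac{(D/2)^2}{2R^3}-3KR^{1/3}=\frac{\alpha_1D}{8n}-o(D/n)\ge\frac{\alpha_1D}{9n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:upper}
On $\cg$, every constrained geodesic satisfies $\ell_*(\Gamma)\le K^2n^{3/4}$.
\end{proposition}

\begin{proof}
Suppose that a facet has size $\ell>K^2n^{3/4}$. Replace the arc of $\Gamma$ beneath it by an arch. The area increases by at least $D=\ell^{5/3}$, and the weight decreases by at most $400K\ell^{1/3}$. Since $K^3n^{5/4}\le D\le n^{5/3}$, we may apply Lemma~\ref{l:shortcut} to the new curve. We obtain a path $\gamma$ with $A(\gamma)\ge A(\Gamma)$ and
\[
|\gamma|-|\Gamma|\ge\frac{\alpha_1\ell^{5/3}}{9n}-400K\ell^{1/3}\ge\Big(\frac{\alpha_1}9K^{8/3}-400K\Big)\ell^{1/3}>0 .
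\]
This contradicts the optimality of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\eta=\min\{\e/5,\,1/100\}$. With probability at least $1-e^{-n^{\eta/2}}$, both $\cg$ and the conclusion of Proposition~\ref{p:lower} hold. Constrained geodesics then exist by Corollary~\ref{c:slope}. By Lemma~\ref{l:rough} and Proposition~\ref{p:upper}, each of them satisfies
\[
K^{-2}n^{1/2}\le\MLR(\Gamma)\le K\ell_*(\Gamma)^{2/3}\le K^{7/3}n^{1/2}.
\]
This proves both bounds on $\MLR(\Gamma)$, and shows that $\MFL(\Gamma)\ge\ell_*(\Gamma)\ge K^{-9/2}n^{3/4}$. Finally, a facet of size $\ell$ and slope $m$ has length $\ell\sqrt{m+1/m}$. By Corollary~\ref{c:slope},
\[
\MFL(\Gamma)\le\max\big\{Mn^{7/10},\ \sqrt{2M}\,K^2n^{3/4}\big\}\le n^{3/4+\e}.\qedhere
\]
\end{proof}

\subsection{The surplus area}
On $\cg$, every $\alpha$-constrained geodesic with $\alpha\in[\alpha_1,\alpha_2]$ also satisfies
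\[
A(\Gamma)-(\tfrac12+\alpha)n^2<K^3n^{5/4}.
\]
Otherwise Lemma~\ref{l:shortcut}, with $D=K^3n^{5/4}$, would produce a heavier path meeting the constraint. This is the bound $n^{5/4+o(1)}$ suggested in \cite[Section 6.2]{BGH}. We do not claim that it is sharp.

\section{Proofs of the two postponed lemmas}\label{s:post}

\subsection{Proof of Lemma~\ref{l:uniform}}
Call a rectangle in $[0,n]^2$ a grid rectangle if its corners lie in $n^{-1}\Z^2$. There are at most $(n^2+1)^4$ of them. By \eqref{e:exp}, and by $T_\ell\le T_1$ when $\ell<1$, a grid rectangle of size $\ell$ violates
\[
|L-2\ell|\le\tfrac14K\max\{\ell,1\}^{1/3}
\]
with probability at most $Ce^{-cK}$. By \eqref{e:tail}, it violates $|L-2\ell|\le n/(2k^2)$ with probability at most $Ce^{-c(k)n}$. Take a union bound in each case.

Any rectangle in $[0,n]^2$ lies in a grid rectangle whose area is larger by at most $5$. It also contains a grid rectangle whose area is smaller by at most $4$, unless its own area is at most $2$. In these comparisons the size changes by less than $3$. Since $L$ is nonnegative and increases with the rectangle, the bounds for grid rectangles imply $\cg$ and $\ch_k$, respectively.\qed

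\subsection{Proof of Lemma~\ref{l:round}}
Mark $u$, $v$ and the points of $\Pi$ on $\sigma$. Let $p\preceq q$ be consecutive marked points, and put $t=\ell(p,q)$. The arc of $\sigma$ from $p$ to $q$ lies in the rectangle with corners $p$ and $q$.

If $t\le\rho$, replace this arc by the segment $pq$. The area lost is at most $t^2\le\rho t$. If $t>\rho$, shrink the rectangle by the factor $\rho/t$ towards its upper left corner. The smaller rectangle has size $\rho$, so it contains a point $z\in\Pi$. Replace the arc by the segments $pz$ and $zq$. The part of the original rectangle above these segments is the union of two triangles, based on its left and top sides, each of area at most $\rho t/2$. Again the area lost is at most $\rho t$.

The result is a path through all the marked points. By Cauchy--Schwarz, the sizes $t$ sum to at most $\ell(u,v)$, which gives the bound on the area. For the last assertion, a rectangle of size $K^2$ has $L\ge2K^2-K^{5/3}>0$ on $\cg$, and a rectangle of size $n/k^2$ has $L\ge n/k^2>0$ on $\ch_k$.\qed

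\end{document}
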